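# Microlocal Morse Theory and the Smoothness of the Critical Locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** A function whose vanishing cycles are constant along a smooth critical locus is known to be a μ-constant family. We ask whether smoothness is itself a consequence of the condition on the vanishing cycles. We prove that it is, in every dimension and codimension, when the transversal singularity is analytically constant (for instance, simple), or semi-quasi-homogeneous with non-resonant weights. It suffices that the vanishing cycles be an intersection complex with constant coefficients.

## §0. Introduction

Let $\mathcal U$ be a small open ball about the origin in $\mathbb C^n$, and let $f:(\mathcal U,\mathbf 0)\to(\mathbb C,0)$ be a non-constant complex analytic function. Let $Y:=\Sigma f$ be its reduced critical locus, of dimension $s\ge1$, and let $P_f:=\phi_f[-1]\mathbb Q_{\mathcal U}[n]$ be the perverse sheaf of vanishing cycles.

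In [M1], Massey determines the stalks of vanishing cycles from a hypothesis on their support alone. Our aim is to determine the *function* from a hypothesis of this kind. The hypothesis is

**(IC)** *$Y$ is irreducible, and $P_f\cong IC_Y^{\oplus\mu}$.*

Here $\mu$ is the transversal Milnor number. For irreducible $Y$, (IC) says that no simple constituent of $P_f$ has support smaller than $Y$, and that the vertical monodromy is trivial. It holds whenever the Milnor fibre cohomology is locally constant along $Y$ (Lemma 1.3).

We say that $f$ is *trivial along $Y$* at a smooth point of $Y$ if, in suitable coordinates there, $f$ depends only on $n-s$ variables. Non-resonant weights are defined in 4.4; they include those of an ordinary multiple point plus any number of squares.

**Main Theorem** (5.1). *Suppose that (IC) holds.*

*a) Suppose that $f$ is trivial along $Y$ at one smooth point; this is so if the transversal singularity is simple. Then, in suitable coordinates at the origin,*
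$$f=g(z_1,\dots,z_{n-s}),$$
*where $g$ has an isolated critical point.*

*b) If $f$ is semi-quasi-homogeneous along the smooth part of $Y$, with non-resonant weights, then $Y$ is smooth and $f$ is a $\mu$-constant family along $Y$.*

*In particular, if $\mu\le 8$, then (IC) alone implies that $Y$ is smooth and that $f$ is a $\mu$-constant family.*

Thus, for these transversal types, a singular point of an irreducible critical locus always shows in the vanishing cycles. It produces either vertical monodromy or a constituent with smaller support.

The closest earlier result is that of Lê and Massey [LM], who obtain $\mu$-constancy when $Y$ is *assumed* to be smooth. For $s=1$, removing this assumption is a conjecture of Fernández de Bobadilla ([B], [HM]), which grew out of a conjecture of Lê; see [P] for recent work on the latter. An argument of Schnell and Yang [SY] shows that (IC) forces $Y$ to be normal. This disposes of $s=1$, and we claim no novelty for that step.

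Our subject is $s\ge2$, where normality is far from enough. A normal singular germ can even be a topological manifold, as Brieskorn's examples show. We do not settle the question for arbitrary transversal singularities; Remark 5.3 explains what is missing.

The proof follows the pattern of [Si] and [M1]: perturb the function, and separate the critical points by their values. Here, however, we Morsify only in the directions normal to $Y$, so that $Y$ splits into $\mu$ approximate copies of itself. A count of polar points then shows that the perturbed function has a *simple* sheaf of vanishing cycles along $Y$. Hodge theory shows that such a function is a sum of squares. It also supplies the functions needed to carry the Morsification across the singular point.

Section 1 collects known results, and Section 2 contains the Hodge theory. Section 3 gives the counting argument. In Section 4 we construct the Morsifications, and in Section 5 we prove the main theorem.

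## §1. Notation and Known Results

Write $\mathcal O$ for $\mathcal O_{\mathcal U}$, $I$ for the ideal of $Y$, and $J$ for the Jacobian ideal of $f$. Put $c:=n-s$. Representatives are always so small that $Y\subseteq V(f)$ and, under (IC), $Y_{\rm reg}$ is connected. A *chart* at a smooth point of $Y$ is a coordinate system $(x,t)\in\mathbb C^c\times\mathbb C^s$ with $Y=V(x)$.

For an irreducible analytic set $S$, let $[S]$ be the closure of the conormal bundle of $S_{\rm reg}$. Characteristic cycles are normalized to be effective on perverse sheaves. They are additive in exact sequences.

We use the following cases of the formulas for nearby and vanishing cycles in [G], [Sa] and [BMM].

**Theorem 1.1.** *a) Let $G(z,\epsilon)$ be analytic, and let $Z=\{(z,\tau,\epsilon)\mid G=\epsilon^N\tau\}$. The nearby cycles of $\mathbb Q_Z$ along $\epsilon$, suitably shifted, form a perverse sheaf on $\mathcal U\times\mathbb C$. Its characteristic cycle is the limit, as $\epsilon\to0$, of the conormal bundles of the graphs $\tau=G(z,\epsilon)/\epsilon^N$.*

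*b) For a germ $h$, the cycle $\operatorname{Ch}(P_h)$ is the limit, as $\eta\to0$, of the graphs of $dh/\eta$.*

In particular, suppose that $\operatorname{Ch}(P_h)=a[Y]+m[\mathbf 0]$, and that $l$ is a linear form with $d_{\mathbf 0}l\notin[Y]$. Then exactly $m$ solutions of $dh=\eta\,dl$ tend to the origin with $\eta$. Solutions are always counted with multiplicity.

The next result is contained in the Main Theorem and Section 2 of [LM].

**Theorem 1.2.** *Suppose that (IC) holds. In every chart at a smooth point of $Y$, the functions $x\mapsto f(x,t)$ have Milnor number $\mu$ at $x=0$, and $V(\partial_xf)=Y$.*

**Lemma 1.3.** *If the cohomology sheaves of $P_f$ are locally constant on $Y$, then (IC) holds.*

*Proof.* At a general point of an $s'$-dimensional component of $Y$, $P_f$ is non-zero exactly in degree $-s'$. Hence $Y$ is pure-dimensional and $P_f\cong\mathbb Q_Y[s]^{\oplus\mu}$. As $P_f$ is self-dual, $Y$ is a rational homology manifold. It is therefore locally irreducible, and $\mathbb Q_Y[s]=IC_Y$. ∎

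**Lemma 1.4.** *Under (IC), if $f$ is trivial along $Y$ at one smooth point, then it is trivial at every smooth point.*

*Proof.* Triviality at $p$ means that there are vector fields which kill $f$ and span $T_pY$. In a chart, this says that each $\partial f/\partial t_j$ lies in the ideal $(\partial_xf)$. By 1.2, $\mathcal O/(\partial_xf)$ is Cohen–Macaulay with support $Y$. Hence this condition is both open and closed on $Y_{\rm reg}$. ∎

## §2. The Hodge Filtration

We recall Saito's microlocal $V$-filtration ([S1], [S2]; see also [SY]). Let
$$\mathcal B=\bigoplus_{p\in\mathbb Z}\mathcal O\,\partial_u^p\delta,\qquad \delta=\delta(u-f),$$
and let $F_p\mathcal B$ be the part of degree at most $p$ in $\partial_u$. The operator $u$ preserves $F_p$, and acts on $\operatorname{gr}^F_p\mathcal B=\mathcal O$ as multiplication by $f$.

The module $\mathcal B$ has a discrete decreasing filtration $V^\alpha$, with $\partial_uV^\alpha=V^{\alpha-1}$, such that $\partial_uu-\alpha$ is nilpotent on $\mathcal M_\alpha:=\operatorname{gr}_V^\alpha\mathcal B$. Up to a shift of $F$, the sum of the $(\mathcal M_\alpha,F)$ for $0\le\alpha<1$ underlies the mixed Hodge module $P_f$. The monodromy is $\exp(-2\pi i\,\partial_uu)$.

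Let $V^\beta\mathcal O$ be the ideals induced on $\operatorname{gr}_0^F\mathcal B=\mathcal O$, and put $G^\beta:=V^\beta\mathcal O/V^{>\beta}\mathcal O$. Then
$$\operatorname{gr}^F_pV^\alpha=V^{\alpha+p}\mathcal O,\qquad \operatorname{gr}^F_p\mathcal M_\alpha=G^{\alpha+p}.$$
The symbol of $\partial/\partial z_i$ acts as multiplication by $-\partial f/\partial z_i$, and $G^\beta$ is killed by $I$. The minimal exponent $\alpha_f$ is the least $\beta$ with $G^\beta\neq0$.

We also need that
$$V^{\beta+1}\mathcal O=J\cdot V^\beta\mathcal O\qquad\text{for all large }\beta.\tag{$\dagger$}$$
Indeed, let $0<\alpha\le1$. Then $\bigoplus_{p\ge0}V^{\alpha+p}\mathcal O/fV^{\alpha+p}\mathcal O$ is the $F$-graded module of the nearby cycles, taken with indices in $[\alpha,\alpha+1)$. It is thus finitely generated over $\operatorname{gr}^F\mathcal D$, and Nakayama's Lemma gives $(\dagger)$.

The first proposition rests on Varchenko's observation [V1] that multiplication by $f$ is the symbol of the logarithm of the monodromy.

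**Proposition 2.1.** *If $P_f\otimes\mathbb C$ is simple, then $f$ is a sum of squares of coordinates. In particular, $\Sigma f$ is smooth.*

*Proof.* The monodromy is a scalar. Hence $\mathcal M_\alpha=0$ unless $\alpha\in\alpha_f+\mathbb Z$, and $\partial_uu-\alpha_f$ maps $V^{\alpha_f}$ into $V^{\alpha_f+1}$. The operator $\partial_u(\partial_uu-\alpha_f)$ therefore preserves $V^{\alpha_f}$. It raises $F$ by $2$, with symbol $f$.

By $(\dagger)$, there is a constant $C$ such that
$$f^k\in V^{\alpha_f+2k}\mathcal O\subseteq J^{2k-C}\qquad\text{for all large }k.$$
If $m$ is the multiplicity of $f$, this gives $km\ge(2k-C)(m-1)$. Hence $m=2$.

By the splitting lemma, $f=z_n^2+f'(z_1,\dots,z_{n-1})$. Either $f'=0$, or the vanishing cycles of $f'$ are simple, by the Sebastiani–Thom isomorphism [M2]. We conclude by induction. ∎

The next proof is that of Schnell and Yang for centers of minimal exponent [SY].

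**Proposition 2.2.** *Under (IC), $Y$ is normal, and $G^\beta$ is a free $\mathcal O_Y$-module for all $\beta<\alpha_f+1$.*

*Proof.* Let $\pi:\widetilde Y\to Y$ be a resolution, and put $\omega:=\pi_*\omega_{\widetilde Y}$. Each weight-graded piece of $P_f$ is a pure Hodge module with strict support $Y$. Its generic variation of Hodge structure has trivial monodromy, and so extends over $\widetilde Y$. The period map is constant on the fibres of $\pi$ over the normalization of $Y$, as these are compact and connected. Hence the Hodge bundles are trivial near $\pi^{-1}(\mathbf 0)$.

Let $\mathcal N$ be a monodromy eigenspace of such a piece. It is a summand of the direct image of the corresponding complex variation on $\widetilde Y$, and the complement has smaller support. The lowest Hodge piece of this direct image is $\pi_*(\omega_{\widetilde Y}\otimes\mathcal E)$, for a Hodge bundle $\mathcal E$ [S3]. This sheaf is torsion-free, so it is also the lowest Hodge piece of $\mathcal N$. It is a sum of copies of $\omega$.

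If $\beta=\alpha+p<\alpha_f+1$, then $F_{p-1}\mathcal M_\alpha=0$. Thus $G^\beta$ is an iterated extension of copies of $\omega$.

Now $G^{\alpha_f}$ is a quotient of $\mathcal O$. So $\omega$ is cyclic and torsion-free, and hence $\omega\cong\mathcal O_Y$. Since $\omega$ is a module over the normalization, $Y$ is normal. Freeness follows. ∎

**Lemma 2.3.** *Suppose that (IC) holds and that $f$ is trivial along $Y_{\rm reg}$. Then there are functions $a_i\in V^{\beta_i}\mathcal O$, $1\le i\le\mu$, defined near the origin, whose classes form a basis of $\operatorname{gr}_V(\mathcal O/J)$ over $\mathcal O_Y$ at every smooth point.*

*Proof.* The variations of Hodge structure in the last proof are now constant. Each weight-graded piece of $P_f$ is therefore the tensor product of the Hodge module $IC_Y$ with a Hodge structure $H$. Let $\omega_0$ generate the lowest Hodge piece $\omega\cong\mathcal O_Y$ of $IC_Y$.

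On $Y_{\rm reg}$, the associated graded module of the piece is generated over $\operatorname{gr}^F\mathcal D$ by the elements $\omega_0\otimes v$, where $v$ runs through a homogeneous eigenbasis of $\operatorname{gr}_FH$. There are $\mu$ such elements in all. Lift them to $\bigoplus G^\beta$, and then to functions $a_i$.

Symbols of positive degree act through $J$, so the $a_i$ generate $\operatorname{gr}_V(\mathcal O/J)$ over $\mathcal O_Y$ on $Y_{\rm reg}$. By triviality, this module is locally free of rank $\mu$ there. ∎

## §3. Uniform Morsifications

Throughout this section and the next, we assume that (IC) holds, that $s\ge2$, and that $Y^\circ:=Y-\{\mathbf 0\}$ is smooth. Thus
$$\operatorname{Ch}(IC_Y)=[Y]+b\,[\mathbf 0]$$
for some $b\ge0$. By 2.2, analytic functions on $Y^\circ$ extend to $Y$, and hence to $\mathcal U$. If such a function has no zeros on $Y^\circ$, then it does not vanish at the origin.

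**Definition 3.1.** A *uniform Morsification* of $f$ consists of the following data:

- an analytic family $F_\epsilon(z)=F(z,\epsilon)$, with $F_0=f$, vanishing to order two along $Y^\circ$;
- an integer $N\ge1$;
- analytic functions $C_j=c_j(\epsilon)+\epsilon^N\gamma_j(z)$ for $1\le j\le\mu$, with $c_1=\gamma_1=0$.

We require that

**(U1)** for $i\ne j$, $(C_i-C_j)(\mathbf 0,\epsilon)/\epsilon^N$ does not tend to $0$.

We also require that each point of $Y^\circ$ near the origin have a chart $(x,t)$, depending analytically on $\epsilon$, in which the following hold.

**(U2)** For bounded $\xi$ and small $\epsilon\ne0$, the equation $\partial_xF=\epsilon^N\xi$ has $\mu$ simple solutions $x^{(j)}(t,\xi,\epsilon)$, analytic in $(t,\xi)$, with $x^{(1)}(t,0,\epsilon)=0$. Along the $j$-th solution, $F-C_j$ and $\partial_t(F-C_j)$ are uniformly $o(\epsilon^N)$.

**(U3)** There is a constant $A$ with $|\partial_tF|\le A|\epsilon|^N+o(|\partial_xF|)$ as $(x,\epsilon)\to0$.

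We call the solutions in (U2) the *branches*. By 1.2, there are no other solutions near $Y$.

**Theorem 3.2.** *If $f$ has a uniform Morsification, then $Y$ is smooth.*

*Proof.* By (U1), we may choose $\tau_0>0$ so that, for small $\epsilon\neq0$, the closed discs $D_j$ of radius $2\tau_0|\epsilon|^N$ about the points $C_j(\mathbf 0,\epsilon)$ are disjoint. Choose a linear form $l$ with $d_{\mathbf 0}l\notin[Y]$. Choose a closed ball $B$ about the origin, on which $|\gamma_j-\gamma_j(\mathbf 0)|<\tau_0$, and in which $l|_{Y^\circ}$ has no critical point.

Multiplying $l$ by a large constant, we may also assume two things. First, $d_{\mathbf 0}(l-\gamma_j)\notin[Y]$ for all $j$. Second, $|\partial_tl|>2A$ in finitely many charts which cover $Y\cap\partial B$.

*Step 1: the total count.* Consider the equation
$$dF_\epsilon=\eta\,dl.\tag{$\ast$}$$
Let $\eta\neq0$ be small and $|\epsilon|^N\le|\eta|$. A solution on $\partial B$ would lie near $Y$, where (U3) gives $|\partial_tl|\le A+o(1)$. So there is none, and the number of solutions in $B$ is independent of such $(\epsilon,\eta)$. For $\epsilon=0$ it is $\mu b$, by 1.1.b. Hence, for $\eta=\epsilon^N$, equation $(\ast)$ has $\mu b$ solutions in $B$.

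*Step 2: one sheaf for each branch.* Apply 1.1.a to $F-C_j$. We obtain a perverse sheaf $\mathcal P_j$ on $\mathcal U\times\mathbb C$, with characteristic cycle $\Lambda_j$.

Consider a point $(z,\tau;\,d\tau-\xi)$ of $\Lambda_j$, with $z\in B$ and $|\tau|\le\tau_0$. It is a limit of points at which
$$\tau=(F-C_j)/\epsilon^N,\qquad \xi=d_z(F-C_j)/\epsilon^N.$$
At these points $dF_\epsilon=O(\epsilon^N)$, so $z\in Y$.

If $z\in Y^\circ$, the points lie on the branches, and the bound on $\tau$ selects the $j$-th. By (U2), $\tau$ and the $t$-component of $\xi$ tend to zero. The remaining coordinates $(t,\xi_x)$ parameterize this branch once.

So, in this region, the components of $\Lambda_j$ on which the coefficient of $d\tau$ is not identically zero are $[Y\times0]$, with multiplicity one, and the conormal spaces of finitely many points $(\mathbf 0,\tau)$. Let $m_j$ be the multiplicity of the conormal space of $(\mathbf 0,0)$. Choose $0<\tau_1<\tau_0$ so that no other such point has $|\tau|\le\tau_1$.

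*Step 3: $m_j\ge b$.* Let $\mathcal Q_j:=\phi_\tau[-1]\mathcal P_j$. It is perverse, and its characteristic cycle depends additively on $\Lambda_j$. Components on which the coefficient of $d\tau$ vanishes are conormal to products $S\times\mathbb C$, and contribute nothing. Components lying over $\tau=0$ are unchanged. Therefore
$$\operatorname{Ch}(\mathcal Q_j)=[Y]+m_j[\mathbf 0],$$
and $\mathcal Q_j$ restricts on $Y^\circ$ to a shifted local system $L_j$ of rank one.

We claim that $L_j$ is trivial. Along a loop in $Y^\circ\cap B$, choose a continuous family of small complex normal slices $T_p$, and fix a small $\epsilon>0$. At a critical point of $F_\epsilon|_{T_p}$ we have $|\partial_xF|=O(|\partial_tF|)$. By (U3), $\partial_xF=O(\epsilon^N)$ there, so the point lies on a branch, and its value lies in some $D_j$. There is exactly one critical point over each $D_j$, as we see by deforming $T_p$ to a slice $t=\text{const}$.

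By the definition of $\mathcal Q_j$, the stalk of $L_j$ at $p$ is the Morse group of the $j$-th critical point, namely
$$H^c\big(T_p\cap F_\epsilon^{-1}(D_j),\ T_p\cap F_\epsilon^{-1}(d_j)\big),\qquad d_j\in\partial D_j.$$
The discs do not depend on $p$. So one fixed system of distinguished paths identifies $\bigoplus_jL_j$, along the whole loop, with the vanishing cohomology of $f|_{T_p}$. That local system is trivial by (IC), which proves the claim.

Thus $IC_Y$ is a constituent of $\mathcal Q_j$, and $m_j\ge b$.

*Step 4: equality.* For $\eta=\epsilon^N$, the solutions of $(\ast)$ are the intersections of the graph of $d(\tau-l+\gamma_j)$ with the conormal bundle of $\tau=(F-C_j)/\epsilon^N$. Near $(\mathbf 0,0)$, this graph meets $\Lambda_j$ only in the conormal space of the point, and it does so transversely.

Hence exactly $m_j$ solutions have $(z,\tau)\to(\mathbf 0,0)$. Their values under $F_\epsilon$ lie in $D_j$, so different $j$ give different solutions. By Step 1, $\sum m_j\le\mu b$. By Step 3, $m_j=b$ for every $j$.

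*Step 5: the first branch.* Let
$$\Omega_\epsilon:=\{z\in B\mid |F_\epsilon(z)|\le\tau_1|\epsilon|^N\}.$$
Take $\epsilon$ small and $|\eta|\le|\epsilon|^N$. By Step 2, $(\ast)$ has no solution with $|F_\epsilon|=\tau_1|\epsilon|^N$. Also by Step 2, a solution in $\Omega_\epsilon$ that lies in a fixed thin shell along $\partial B$ is on the first branch.

Along that branch, $\partial_tF$ is analytic in $\xi$, vanishes at $\xi=0$, and is uniformly $o(\epsilon^N)$. Schwarz's Lemma gives $|\partial_tF|=o(|\partial_xF|)$ there. Since $\partial_tl\ne0$, the only solutions in the shell have $\eta=0$ and lie on $Y$.

Fix such an $\epsilon\neq0$. We draw three conclusions.

- For $0<|\eta|\le|\epsilon|^N$, the number of solutions in $\Omega_\epsilon$ is constant. Taking $\eta=\epsilon^N$, we see that it is $m_1=b$.
- A positive-dimensional component of $\Sigma F_\epsilon$ through the origin lies in $V(F_\epsilon)$ and must reach the shell. So $\Sigma F_\epsilon=Y$ near the origin.
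- The normal Hessian of $F_\epsilon$ is non-degenerate along all of $Y^\circ\cap B$. Otherwise its degeneracy locus would be a divisor in $Y^\circ$, of dimension $s-1\ge1$. Its closure would be analytic, by Remmert–Stein, and would reach the shell. But there $x^{(1)}=0$ is a simple solution.

It follows that $\operatorname{Ch}(P_{F_\epsilon})=[Y]+m[\mathbf 0]$, and 1.1.b gives $m\le b$. On $Y^\circ$, the local system of $P_{F_\epsilon}$ is the Morse group of the first branch. This is $L_1$, which is trivial.

So $IC_Y$ is a constituent of $P_{F_\epsilon}$, and it accounts for the whole characteristic cycle. Hence $P_{F_\epsilon}=IC_Y$. By Proposition 2.1, $Y=\Sigma F_\epsilon$ is smooth. ∎

## §4. Constructing Uniform Morsifications

We keep the assumptions of Section 3. First suppose that $f$ is trivial along $Y^\circ$. As $Y^\circ$ is connected, there is one germ $g$ such that $Y^\circ$ is covered by charts with $f=g(x)$. Let $\mathcal A_g$ be its Milnor algebra.

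Morsifications of $g$ give local perturbations of $f$. The difficulty is to glue these, and to extend the result over the origin.

**Lemma 4.1.** *There are functions $X_1,\dots,X_c\in I$ such that $Y^\circ$ is covered by charts with $f=g(x)$ and $x\equiv X \pmod J$.*

*Proof.* In a chart, $\mathcal O/J=\mathcal O_Y\otimes\mathcal A_g$. Suppose that $g(x)=g(x')$ for two charts. Differentiating in $t$ shows that $\partial x'/\partial t_j$ is a relation among the partial derivatives of $g$. These form a regular sequence, so $\partial x'/\partial t_j$ has entries in $J$.

Hence the subalgebras $\mathcal A_g$ glue to a local system $\mathcal A\subseteq\mathcal O/J$ on $Y^\circ$. Its monodromy group $\Gamma$ lies in the image of $\operatorname{Aut}(g)$ in $\operatorname{Aut}(\mathcal A_g)$.

This image is finite. Indeed, it is contained in the image of the algebraic group of $k$-jets of automorphisms that preserve $g$ modulo $(x)^{k+1}$. For large $k$, a vector field $\theta$ in the Lie algebra of this group has $\theta g\in J^2$. Its coefficients then lie in $J$, so it acts by zero on $\mathcal A_g$.

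By 2.3, the flat bundle $\mathcal O_{Y^\circ}\otimes\operatorname{gr}_V\mathcal A$ has an analytic frame. Let $Y'\to Y$ be the normal germ that restricts over $Y^\circ$ to the connected Galois cover with group $\Gamma$. The frame is a $\Gamma$-equivariant map
$$Y'-\{\mathbf 0\}\to GL(\operatorname{gr}_V\mathcal A_g).$$
This map and its inverse extend over the origin, which $\Gamma$ fixes. Thus $\Gamma$ acts trivially on $\operatorname{gr}_V\mathcal A_g$. Being finite, $\Gamma$ is trivial.

The classes of $x_1,\dots,x_c$ in one chart therefore extend to sections of $\mathcal A$ over $Y^\circ$. After we compose the charts with automorphisms of $g$, these sections are represented by the coordinates $x$ in every chart.

Finally, every section of $\mathcal O/J$ over $Y^\circ$ lifts to a function on $\mathcal U$. To see this, express its leading term in the basis $a_i$ of 2.3, extend the coefficients to $\mathcal U$, subtract, and repeat. The process ends, since the filtration on $\mathcal A_g$ is finite. ∎

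The next proof uses the calculation modulo $J^2$ that is familiar from Tougeron's theorem.

**Lemma 4.2.** *Let $g_\epsilon\in(x)^2$ be an analytic deformation of $g$, and let $K\ge1$. There is a deformation $F$ of $f$, polynomial in $\epsilon$, with $F-f\in I^2$, such that $Y^\circ$ is covered by $\epsilon$-dependent charts in which*
$$F\equiv g_\epsilon(x)\pmod{\epsilon^K}.$$

*Proof.* We argue by induction, requiring also that $x\equiv X\pmod{(J,\epsilon)}$. Lemma 4.1 starts the induction.

Suppose that the congruence holds modulo $\epsilon^k$. In each chart, let
$$e:=\big((F-g_\epsilon(x))/\epsilon^k\big)\big|_{\epsilon=0}\in I^2.$$
We claim that the class of $e$ in $I^2/IJ$ does not depend on the chart.

Let $x$ and $x'$ come from two charts. Let $J_\epsilon\subseteq I\mathcal O[[\epsilon]]$ be generated by the entries of $\nabla g_\epsilon(x)$. These entries form a regular sequence modulo $\epsilon$, so $\epsilon$ is not a zero-divisor modulo $J_\epsilon^2$.

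Suppose that $x'=x+w+\epsilon^jv$, where $w$ has entries in $J_\epsilon$ and $1\le j\le k$. This holds for $j=1$. Taylor's formula gives
$$g_\epsilon(x')-g_\epsilon(x)\equiv\epsilon^j\,v_0\cdot\nabla g(x'_0)\pmod{(J_\epsilon^2,\epsilon^{j+1})},$$
where the subscript $0$ means that $\epsilon=0$. The left side is divisible by $\epsilon^k$.

If $j<k$, it follows that $v_0\cdot\nabla g(x_0')\in J^2$. The entries of $\nabla g(x'_0)$ form a basis of $J/J^2$ over $\mathcal O/J$. So $v_0$ has entries in $J$, and we may increase $j$.

When $j=k$, the same formula gives $e-e'\equiv v_0\cdot\nabla g(x_0')\pmod{J^2}$. Here $v_0$ has entries in $I$, because $x$, $x'$ and $w$ do. Thus $e-e'\in IJ$, as claimed.

The resulting section of $I^2/IJ$ over $Y^\circ$ lifts to a function $h\in I^2$. Indeed, filter $I^2/IJ$ by the powers of $I$. In each chart, the graded pieces are free over $\mathcal O_Y$, with basis a fixed set of monomials in $x$ of degree at least two. Modulo $IJ$, these equal the same monomials in $X$. So we may lift term by term, as in 4.1.

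Now replace $F$ by $F-\epsilon^kh$. In each chart, write $e-h=v\cdot\nabla g(x_0)$, where $v$ has entries in $I$, and replace $x$ by $x+\epsilon^kv$. The congruence then holds modulo $\epsilon^{k+1}$. ∎

**Proposition 4.3.** *If $f$ is trivial along $Y^\circ$, then it has a uniform Morsification.*

*Proof.* Choose a Morsification $g_\epsilon$ of $g$ with distinct critical values. After replacing $\epsilon$ by a power, we may assume that its critical points $p_j(\epsilon)$ and values $c_j(\epsilon)$ are analytic. After a translation, $p_1=0$ and $c_1=0$.

The inverses of the Hessians at the $p_j$ are $O(\epsilon^{-a})$ for some $a$. Choose $N>2a$, so large that $N-a$ exceeds the orders of all the $p_i-p_j$ and $c_i-c_j$. Apply 4.2 with $K=N+1$, and put $C_j:=c_j$.

In the charts, $F=g_\epsilon(x)+\epsilon^{N+1}r(x,t,\epsilon)$. Conditions (U1) and (U3) are immediate. By the contraction principle, $\partial_xF=\epsilon^N\xi$ has a simple solution
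$$x^{(j)}=p_j+O(\epsilon^{N-a}).$$
Along it, $F-c_j=O(\epsilon^{2N-2a})+O(\epsilon^{N+1})$ and $\partial_tF=O(\epsilon^{N+1})$. This is (U2). ∎

We now allow the transversal singularity to have varying moduli.

**Definition 4.4.** Rational weights $0<w_1,\dots,w_k<1/2$ are *non-resonant* if none of them is a sum of two or more of them, repetitions being allowed.

We say that $f$ is *semi-quasi-homogeneous along $Y_{\rm reg}$*, with these weights, if each smooth point has a chart $(x_1,\dots,x_k,y,t)$ in which
$$f=G_t(x)+\textstyle\sum y_i^2+(\text{terms of weight}>1).$$
Here $x_i$, $y_i$ and $t_i$ have weights $w_i$, $1/2$ and $0$, respectively. The polynomial $G_t$ is required to be weighted homogeneous of degree one, with an isolated critical point.

**Proposition 4.5.** *If $f$ is semi-quasi-homogeneous along $Y^\circ$ with non-resonant weights, then it has a uniform Morsification.*

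*Proof.* For an isolated semi-quasi-homogeneous singularity, the $V$-filtration on the Milnor algebra is the filtration by weight, shifted by the minimal exponent ([V2], [JKSY]). The $V$-filtration also commutes with restriction to a general slice $t=\text{const}$ [DMST].

Let $0<w\le1/2$. In any chart of 4.4, compare $V^{\alpha_f+w}\mathcal O$ with the ideal of functions of weight at least $w$. Both ideals contain $J$, so they agree on general slices. Both have quotients that are free over $\mathbb C\{t\}$, the first by 2.2. Hence they are equal. In particular, the filtration by weight is independent of the chart.

Let $w<1/2$ be one of the weights. By non-resonance, the variables of weight $w$ form a local basis of $G^{\alpha_f+w}$ on $Y^\circ$. By 2.2, this module is free at the origin. Lifting bases, we obtain functions $X_1,\dots,X_k$ on $\mathcal U$ that can replace $x_1,\dots,x_k$ in every chart.

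The polynomial $G_t(X)$ is obtained from the initial form of $f$ by eliminating $y$ at its critical point. It is therefore independent of the chart. Its coefficients are analytic on $Y^\circ$, and extend to $Y$.

Write $w_i=n_i/N$, with $N$ even. After the substitution $X_i=u_i^{n_i}$, the partial derivatives of $G_t$ are $k$ homogeneous forms in $k$ variables. Their resultant has no zero on $Y^\circ$, and hence none at the origin. So $G_{\mathbf 0}$ also has an isolated critical point.

For general $p\in\mathbb C^k$, put
$$q(X):=G_{\mathbf 0}(X+p)-G_{\mathbf 0}(p)-X\cdot\nabla G_{\mathbf 0}(p)-G_{\mathbf 0}(X).$$
The monomials of $q$ have degree at least two and weight less than one. The function $G_{\mathbf 0}+q$ has $\mu$ non-degenerate critical points with distinct values, and one of these points is $X=0$. The same is true of $G_t+q$ for $t\in Y$ near the origin.

Extend the critical values of $G_t+q$ to functions $\gamma_j$ on $\mathcal U$, with $\gamma_1=0$. Define
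$$F:=f+\epsilon^Nq\big(X_1/\epsilon^{n_1},\dots,X_k/\epsilon^{n_k}\big),\qquad C_j:=\epsilon^N\gamma_j.$$
Then (U1) holds. With $X_i=\epsilon^{n_i}\bar x_i$ and $y=\epsilon^{N/2}\bar y$, we have
$$F/\epsilon^N=G_t(\bar x)+q(\bar x)+\textstyle\sum\bar y_i^2+O(\epsilon),$$
analytically in all the variables. The implicit function theorem gives (U2).

For (U3), put $\rho:=\max(|X_i|^{1/w_i},|y_i|^2,|\epsilon|^N)$. Then $|\partial_tF|=O(\rho)$. Suppose that $\rho$ exceeds a sufficiently large multiple of $|\epsilon|^N$. As the initial form has an isolated critical point, $\rho=O(\rho^{w}|\partial_{(X,y)}F|)$, where $w$ is the least weight of a normal coordinate. Hence $\rho=o(|\partial_{(X,y)}F|)$, and (U3) follows. ∎

## §5. The Proof of the Main Theorem

We no longer assume that $Y$ has an isolated singularity.

**Theorem 5.1.** *Suppose that (IC) holds.*

*a) If $f$ is trivial along $Y$ at one smooth point, then $Y$ is smooth and $f$ is trivial along $Y$ at the origin.*

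*b) If $f$ is semi-quasi-homogeneous along $Y_{\rm reg}$ with non-resonant weights, then $Y$ is smooth and $f$ is a $\mu$-constant family along $Y$.*

*Case a) applies if the transversal singularity is simple. One of the two cases applies if $\mu\le8$.*

*Proof.* In case a), Lemma 1.4 shows that $f$ is trivial along all of $Y_{\rm reg}$.

Suppose that $Y$ is singular. By 2.2, its singular locus has codimension at least two in $Y$. Choose a Whitney stratification adapted to $V(f)$, to $Y$ and to the singular locus of $Y$, and satisfying Thom's $a_f$ condition. Let $p$ be a general point of a stratum of largest dimension in the singular locus, and let $T$ be a general normal slice at $p$.

Near $p$, the critical locus of $f|_T$ is $Y\cap T$. It has dimension at least two, and is smooth away from $p$. It is irreducible, because $Y$ is normal and is topologically a product along the stratum. Vanishing cycles and intersection complexes restrict to normal slices, so $f|_T$ satisfies (IC). It also inherits the hypothesis of a) or b).

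By 4.3 or 4.5, $f|_T$ has a uniform Morsification. By 3.2, $Y\cap T$ is smooth. For general $p$ and $T$ the scheme-theoretic intersection is reduced, and so $Y$ is smooth at $p$. This is a contradiction.

Thus $Y$ is smooth. The remaining assertions of a) and b) follow from 1.2 and 1.4.

For the last statement, recall that a $\mu$-constant deformation of a simple singularity is trivial. The only non-simple singularities with $\mu\le8$ are those of type $P_8$, which have corank three and a smooth cubic part [AGV]. If no transversal singularity is simple, the splitting lemma with parameters puts $f$ in the form 4.4, with weights $(1/3,1/3,1/3)$. ∎

*Remark 5.2.* Neither half of (IC) can be dropped.

Let $f=h^2$, where $h$ is irreducible with an isolated singular point. The transversal type is $A_1$ and the vertical monodromy is trivial, but $Y=V(h)$ is singular. Here $P_f$ has constituents supported at the origin.

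Let $f=y(yz+x^2)$. The critical locus is the $z$-axis, the transversal type is $A_3$, and the Milnor fibre is $\mathbb C\times\mathbb C^*$. It follows that $P_f$ is the intersection complex of a *non-trivial* local system of rank three. This $f$ is not a $\mu$-constant family.

*Remark 5.3.* We expect that (IC) implies smoothness for every transversal singularity, but we have not proved this. By 3.2, it would be enough to construct uniform Morsifications. For a general $\mu$-constant family, the critical values of a Morsification may separate at a rate in $\epsilon$ that varies along $Y$. Then (U1) and (U2) need not hold for a single $N$.
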